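\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{[#1]}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Percolation at the uniqueness threshold]{Percolation on products with a tree at the uniqueness threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider bond percolation on the product of a regular tree $T$ and an infinite amenable Cayley graph $H$, for instance on $T\times\Z^d$. Hutchcroft and Pan showed that the dimension $\delta(p)$ of the limit set of an infinite cluster is at most $1/2$ up to the uniqueness threshold $p_u$, and equals $1$ above it. We study the critical case $p=p_u$. We prove that $\delta(p_u)=1/2$, that the intersection of a cluster with a fibre still has an exponential tail, and we find the exact order of the point-to-fibre connection probability. If $H$ is transient, we also prove that the bubble diagram is finite at $p_u$ and that $1/2-\delta(p)\asymp\sqrt{p_u-p}$. For $H=\Z^2$ the last estimate is obtained up to a logarithmic factor.
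\end{abstract}

\maketitle

\section{Introduction}

This paper is about the phase transition of percolation at which infinitely many infinite clusters merge into one, and about its critical exponents. The model case is branching random walk. Let $T$ be the regular tree of degree $b+1$, $b\ge2$. Let each particle have on average $\mu>1$ children, each placed at a uniformly chosen neighbour. The behaviour of this process is governed by the function
$$
m(s)=\mu\,\frac{b^s+b^{1-s}}{b+1}.
$$
If $m(s)=1$ has a root $s\ge1/2$, the population leaves every finite set, and its limit set in $\partial T$ has dimension $1-s$. Otherwise, on survival, the limit set is the whole boundary. At the threshold the graph of $m$ is tangent to the line $y=1$ at $s=1/2$. So the dimension reaches $1/2$ with a square-root singularity and then jumps to $1$. See Liggett \cite{Li} and Hueter and Lalley \cite{HL}, the analogue in the hyperbolic plane due to Lalley and Sellke \cite{LS}, and the survey \cite{La}.

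\medskip

We are interested in Bernoulli bond percolation with parameter $p$ on the Cartesian product
$$
\GG=T\times H,
$$
where $H$ is a Cayley graph of an infinite, finitely generated amenable group. The group is also denoted by $H$, its identity is $e$, and it acts on the graph by left multiplication. Let $p_c$ be the threshold for the existence of an infinite cluster and $p_u$ the threshold for its uniqueness. The graph $T\times\Z$, introduced by Grimmett and Newman \cite{GN}, was the first example with $p_c<p_u<1$, shown there for large $b$. Hutchcroft \cite{H2} proved $p_c<p_u$ for all the graphs considered here. Schonmann \cite{S}, for $T\times\Z$, and Peres \cite{P}, for general products, proved that there are infinitely many infinite clusters at $p_u$. How far the analogy with branching random walk extends at $p_u$ is the problem raised by Hutchcroft and Pan in \cite{HP1}.

To recall their results we need some notation. Fix a geodesic $(x_n)_{n\in\Z}$ in $T$ and put $o=(x_0,e)$. The \emph{fibre} over $y\in T$ is $[y]=\{y\}\times H$. We write $|y-y'|$ for the distance in $T$ and $|y|=|y-x_0|$. Applied to vertices of $\GG$, these symbols refer to the tree coordinates. Let $K_z$ be the cluster of $z$, let $K=K_o$, and put
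$$
\tau(z,z')=\P[z\lr z'],\qquad N_n=|K\cap[x_n]|,\qquad G(n)=\E N_n .
$$
We regard $\tau$ also as a matrix $\TT_p$, and $\|\TT_p\|$ is its norm on $\ell^2(\GG)$. The \emph{limit set} of $K$ consists of the accumulation points in $\partial T$ of the projection of $K$. The boundary carries the usual metric, for which it has Hausdorff dimension $1$.

For $i\le j$ let $S_{i,j}$ be the subgraph of $\GG$ induced by the fibres $[y]$ such that the point of the geodesic nearest to $y$ is one of $x_i,\dots,x_j$. For $i<j$ let $D_{i,j}$ be $S_{i,j-1}$ together with the edges from $[x_{j-1}]$ to $[x_j]$ and their endpoints. Put
$$
V_n=\P\big[o\lr[x_n]\text{ in }D_{0,n}\big],\qquad Q_n=\P\big[o\lr(x_n,e)\text{ in }D_{0,n}\big].
$$
The graphs $D_{0,n}$ and $D_{n,n+l}$ have no common edge, so $V_{n+l}\ge V_nV_l$. Hence
\begin{equation}\label{beta}
\beta=\beta(p)=\lim_{n\to\infty}V_n^{1/n}\quad\text{exists, and}\quad p^n\le V_n\le\beta^n .
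\end{equation}

\begin{lemma}[{\cite[Theorems 1.1 and 1.2, Lemmas 2.3, 2.4 and 2.8]{HP1}}]\label{known}
\
\begin{itemize}
\item[i)] For $p>p_c$, on the event that $K$ is infinite, the Hausdorff dimension of its limit set is a.s.\ a constant $\delta(p)$. If $p\le p_u$, then $\delta(p)=1+\log_b\beta(p)\le1/2$. If $p>p_u$, then $\delta(p)=1$.
\item[ii)] The function $\beta$ is left-continuous and strictly increasing on $(0,p_u]$.
\item[iii)] $Q_n^{1/n}\to\beta(p)$ for every $p>0$.
\item[iv)] $p_u=\sup\{p:\|\TT_p\|<\infty\}$.
\end{itemize}
\end{lemma}

\begin{remark}
In \cite{HP1} the paths are confined to generations $0,\dots,n$ of the subtree rooted at $x_0$. This gives the same rate $\beta$. Indeed, the confined probability is at most $V_n$. Conversely, $V_n$ is approximated by connections that stay within distance $L$ of the geodesic. Concatenating $j$ of them and adding $L$ straight steps gives a confined connection to $[x_{jn+L}]$.
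\end{remark}

Thus the phase $p<p_u$ is well understood. There $N_0$ has an exponential tail \cite{HP2}, and $\P[o\lr[x_n]]\le C_p\,b^{-n/2}$ \cite{HP1}, with constants depending on $p$. At $p_u$ itself one knows that $N_0$ is a.s.\ finite, that $\delta(p_u)\le1/2$, and that $\tau(o,(x_n,e))\le b^{-n/2}$ \cite{S,HP1,HP2}. For $T\times\Z$, Yamamoto \cite{Y} characterized $p_u$ by the exponential decay rate of the last quantity, which is closely related to the equality $\delta(p_u)=1/2$ on that graph. We know of no earlier proof that $G(0)$ is finite at $p_u$, and of no determination of a critical exponent at $p_u$ on these graphs.

Our result concerns this remaining case. It involves the \emph{bubble diagram}
$$
B=B(p)=\sum_{z\in\GG}\tau(o,z)^2,
$$
which is the expected size of the intersection of two independent copies of $K$. We write $f\asymp g$ if $f/g$ lies between two positive constants.

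\begin{theorem}\label{main}
Let $b\ge2$ and let $H$ be an infinite amenable Cayley graph. There is $p_0\in(p_c,p_u)$ such that the following statements hold, with constants independent of $n$ and $p$.
\begin{itemize}
\item[a)] We have $\beta(p_u)=b^{-1/2}$, that is, $\delta(p_u)=1/2$. At $p=p_u$ the variable $N_0$ has an exponential tail. For $p_0\le p\le p_u$ and $n\ge0$,
$$
\P\big[o\lr[x_n]\big]\asymp G(n)\asymp\beta(p)^n .
$$
\item[b)] For $p_0\le p<p_u$ we have $\frac12-\delta(p)\le C\sqrt{p_u-p}$.
\item[c)] If simple random walk on $H$ is transient, then $B(p_u)<\infty$, and for $p_0\le p<p_u$
\begin{equation}\label{exponents}
\tfrac12-\delta(p)\asymp\sqrt{p_u-p},\qquad \|\TT_p\|\asymp\frac1{p_u-p}.
\end{equation}
\item[d)] For every $\eps>0$ and $p_0\le p<p_u$,
$$
\tfrac12-\delta(p)\ge
\begin{cases}
c_\eps\sqrt{p_u-p}\;|\log(p_u-p)|^{-1/2-\eps}&\text{if $H$ is virtually $\Z^2$},\\
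c_\eps\,(p_u-p)^{2/3+\eps}&\text{if $H$ is virtually $\Z$}.
\end{cases}
$$
\end{itemize}
\end{theorem}

Every $H$ falls under c) or d), by theorems of Gromov and Varopoulos (see \cite{W}). So the dimension has critical exponent $1/2$ unless $H$ is virtually $\Z$, in particular on $T\times\Z^d$ for all $d\ge2$. For $T\times\Z$ we only place the exponent in $[1/2,2/3]$. Comparison with branching random walk suggests that \eqref{exponents} holds for $\Z^2$, and holds with logarithmic corrections for $\Z$. We prove neither of these statements.

\medskip

The plan of the proof resembles an argument of Buraczewski and Kolesko \cite[Section 2]{BuK}. They bound the tail of a sum over a weighted branching process whose function $m$ is tangent to the line $y=1$, so that the first moment is of no use. They first estimate the maximum by a first-passage argument. They then control the sum by a higher moment, which a decomposition at ladder times turns into the potential of a transient random walk. We use none of their results, but both steps have analogues here. A first-passage bound gives the tail of $N_n$, and a higher moment improves it to a bound on $G(n)$. A decomposition at renewal points then bounds $B$ by the potential of a random walk on $H$.

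Several tools are borrowed. The tree-graph inequalities are due to Aizenman and Newman \cite{AN}. The renewal points are those of Ornstein--Zernike theory \cite{CCC}. Interpolation between a connection probability and a high moment is used below $p_u$ in \cite{HP1}. Lower bounds on derivatives that lose a power of a diagram, rather than requiring it to be small, appear in \cite{H3}.

\medskip

Section \ref{sec2} shows that $G(n)$ is finite at $p_u$ and identifies $\beta(p_u)$. Section \ref{sec3} contains the sharp estimates. There we compare $\tau$ with the solution of a renewal equation (Section \ref{sub1}) and deduce parts a) and b) (Section \ref{sub2}). We then estimate the bubble diagram (Section \ref{sub3}) and use it to prove c) and d) (Section \ref{sub4}). For the Harris and BK inequalities and Russo's formula we refer to \cite{G}.

\section{Finiteness at the threshold and first estimates}\label{sec2}

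The goal of this section is the following bound.

\begin{prop}\label{first}
Let $p=p_u$. For every $\gamma>\beta(p_u)$ there is $C$ such that $G(n)\le C\gamma^n$ for all $n\ge0$.
\end{prop}

\begin{cor}\label{corfirst}
We have $\beta(p_u)=b^{-1/2}$, and at $p_u$ the variable $N_0$ has an exponential tail.
\end{cor}

By \eqref{beta} and Lemma \ref{known}, $p_u\le\beta(p_u)\le b^{-1/2}<1$. We denote the degree of $\GG$ by $\Delta$. We first record some sums over the tree.

\begin{lemma}\label{sums}
Let $y_1,y_2,y_3\in T$, $r=|y_1-y_2|$, $0<\beta\le b^{-1/2}$ and $0<\gamma<1$. With constants depending only on $b$ and $\gamma$,
\begin{align}
\sum_y\gamma^{|y_1-y|+2|y-y_2|}&\le C\gamma^r&&\text{if }b\gamma^3<1,\label{T1}\\
\sum_y\beta^{|y_1-y|+|y-y_2|}&\asymp\frac{(r+1)\beta^r}{1-b\beta^2}&&\text{if }b\beta^2<1,\label{T2}\\
\sum_{y:\,|y-y_1|=s}\beta^{|y-y_2|}&\le2(s+1)\beta^{r-s}&&\text{for }s\ge0,\label{T3}\\
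\sum_y\beta^{|y_1-y|+|y-y_2|}\gamma^{|y-y_3|}&\le C\beta^r.\label{T4}
\end{align}
\end{lemma}

\begin{proof}
Assign to $y$ the pair $(i,j)$, where $j$ is its distance from the segment joining $y_1$ to $y_2$, and $i$ is the distance from $y_1$ to its projection on this segment. Then $|y_1-y|=i+j$ and $|y-y_2|=r-i+j$. Each pair with $0\le i\le r$ and $j\ge0$ is assigned to at least $b^j/2$ and at most $2b^j$ vertices. This gives the first three estimates.

In \eqref{T4} the summand is at most $\beta^rb^{-j}\gamma^{|y-y_3|}$. On the sphere of radius $s$ around $y_3$ the index $j$ takes at most $2s+1$ values, and each of them allows at most three values of $i$. So the sum is at most $6\beta^r\sum_s(2s+1)\gamma^s$.
\end{proof}

We use the tree-graph inequality of \cite{AN} in recursive form. Let $I$ be a finite set with at least two elements, and let $X_i(z)=\sum_{v\in K_z}\varphi_i(v)$ with $\varphi_i\ge0$, $i\in I$. Then
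\begin{equation}\label{tg}
\E\prod_{i\in I}X_i(z)\le\sum_{\{I_1,I_2\}}\sum_w\tau(z,w)\;\E\prod_{i\in I_1}X_i(w)\;\E\prod_{i\in I_2}X_i(w),
\end{equation}
where the first sum runs over the partitions of $I$ into two nonempty sets. To see this, take a minimal open tree containing $z$ and the vertices $v_i$, $i\in I$. Follow it from $z$ to the first vertex $w$ that is a branch point or one of the $v_i$, and apply the BK inequality. The same inequality holds on every subgraph of $\GG$.

In the next two lemmas $p=p_u$ and $\beta=\beta(p_u)$. The first one is the first-passage bound.

\begin{lemma}\label{passage}
For every $\gamma>\beta$ we have $U_n:=\P[o\lr[x_n]]\le C\gamma^n$.
\end{lemma}

\begin{proof}
Let $n\ge1$. Stop an open path from $o$ to $[x_n]$ at its first visit to $[x_{-n}]\cup[x_n]$. By reflection symmetry,
$$
U_n\le2\,\P\big[o\lr[x_n]\text{ in }D_{-n,n}\big].
$$
Intersect the event on the right with $\{(x_{-n},e)\lr o\text{ in }D_{-n,0}\}$, which has probability $Q_n$. The Harris inequality gives $Q_nU_n\le2V_{2n}\le2\beta^{2n}$. It remains to apply Lemma \ref{known} iii).
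\end{proof}

A cluster that is large in one fibre has many chances to travel far. This turns the first-passage bound into a tail bound.

\begin{lemma}\label{tail}
Let $\beta<\gamma<\beta^{3/4}$. Then $\P[N_n>t]\le C\gamma^n\min(1,t^{-3/4})$ for all $n\ge0$ and $t>0$. In particular $\E N_n^{2/3}\le C\gamma^n$.
\end{lemma}

\begin{proof}
{\bf Step 1.} We construct disjoint tubes. Since $\gamma^{4/3}<\beta$, Lemma \ref{known} iii) gives $k\ge1$ and finite connected sets $T'\subset T$ and $H'\subset H$, with $x_0,x_k\in T'$ and $e\in H'$, such that
$$
\P\big[o\lr(x_k,e)\text{ in }T'\times H'\big]\ge\gamma^{4k/3}.
$$
Let $\phi$ be an automorphism of $T$ with $\phi x_i=x_{i+1}$ for all $i$. Fix $n\ge0$ and $j\ge1$. For $h\in H$ let the \emph{tube} $\Theta_h$ be the subgraph induced by
$$
\Big(\bigcup_{0\le i<j}\phi^{n+ik}T'\Big)\times hH'.
$$
It contains $(x_n,h)$. Each of its vertices is joined to one of the points $(x_{n+ik},h)$, $0\le i<j$, by a path in $\Theta_h$ of length at most $|T'||H'|$. By the Harris inequality, each vertex of $\Theta_h$ is therefore connected to $[x_{n+jk}]$ inside $\Theta_h$ with probability at least
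$$
\kappa=p^{|T'||H'|}\gamma^{4jk/3}.
$$
A tube meets fewer than $L=|H'|^2$ other tubes. So we can colour $H$ with $L$ colours in such a way that tubes of the same colour are vertex-disjoint.

\medskip

{\bf Step 2.} Fix a colour, and let $Z$ be the number of tubes of this colour that meet $K$. We claim that
\begin{equation}\label{Zbound}
\P[Z>1/\kappa]\le2U_{n+jk}.
\end{equation}
Only tubes of this colour are considered in this step. We explore $K$, and call the cluster of $o$ in the revealed open edges the \emph{known cluster}. If the known cluster meets a tube that has not been inspected, we choose a vertex $z$ in their intersection and \emph{inspect} the tube, that is, we reveal all its edges. The inspection \emph{succeeds} if $z$ is connected to $[x_{n+jk}]$ inside the tube. If there is no such tube, we reveal the first unrevealed edge incident to the known cluster, in a fixed enumeration of the edges.

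Every tube meeting $K$ is eventually inspected, and none of its edges is revealed before that moment. So each inspection succeeds with conditional probability at least $\kappa$. Let $J$ be the number of inspections up to and including the first success, with $J=Z$ if there is no success. Then
$$
\kappa\,\E J\le\P[\text{some inspection succeeds}]\le U_{n+jk}.
$$
If $Z>1/\kappa$, then either there is a success or $J>1/\kappa$. Markov's inequality gives \eqref{Zbound}.

\medskip

{\bf Step 3.} If $N_n>L/\kappa$, then $Z>1/\kappa$ for some colour. By \eqref{Zbound} and Lemma \ref{passage},
$$
\P\big[N_n>C_1\gamma^{-4jk/3}\big]\le C\gamma^{n+jk},\qquad j\ge1,
$$
where $C_1$ and $C$ do not depend on $n$ or $j$. Together with $\P[N_n>0]\le C\gamma^n$ this proves the tail bound. The moment bound follows by integration.
\end{proof}

\begin{proof}[Proof of Proposition \ref{first}]
We may assume $\beta<\gamma<\beta^{3/4}$, so that $b\gamma^3<1$. Let $\Gamma$ be a finite subgraph of $\GG$. For $z\in\Gamma$ and $y\in T$, let $N_{z,y}$ be the number of vertices of $[y]$ connected to $z$ in $\Gamma$. Put
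$$
R=\max_{z,y}\gamma^{-|z-y|}\,\E N_{z,y}<\infty .
$$
By \eqref{tg} on $\Gamma$ and \eqref{T1},
$$
\E N_{z,y}^2\le R^3\sum_{y'\in T}\gamma^{|z-y'|+2|y'-y|}\le CR^3\gamma^{|z-y|}.
$$
Lemma \ref{tail} gives $\E N_{z,y}^{2/3}\le C\gamma^{|z-y|}$. By H\"older's inequality,
$$
\E N_{z,y}\le\big(\E N_{z,y}^{2/3}\big)^{3/4}\big(\E N_{z,y}^2\big)^{1/4}\le CR^{3/4}\gamma^{|z-y|}.
$$
Thus $R\le CR^{3/4}$, with $C$ independent of $\Gamma$. So $R\le C^4$, and we let $\Gamma$ increase to $\GG$.
\end{proof}

Corollary \ref{corfirst} needs two more lemmas, which will also be used later. The first is standard, see \cite{AN,H1}.

\begin{lemma}\label{norm}
For $p\le p_u$,
$$
\|\TT_p\|\le\sum_{n\ge0}(n+1)b^{n/2}G(n).
$$
If $\|\TT_p\|<\infty$, then $p_u-p\ge(1-p)/(\Delta\|\TT_p\|)$.
\end{lemma}

\begin{proof}
Choose a height function $\mathrm{ht}$ on $T$ such that every vertex has one neighbour one level higher and $b$ neighbours one level lower. At most $b^{n-i}$ vertices are reached from $y$ by a geodesic with $i$ steps up and $n-i$ steps down. Hence the sum of $b^{\mathrm{ht}/2}$ over the sphere of radius $n$ around $y$ is at most $(n+1)b^{n/2}b^{\mathrm{ht}(y)/2}$. The Schur test with the function $b^{\mathrm{ht}/2}$ gives the first claim.

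Percolation with parameter $p'=p+(1-p)\eps$ is the union of independent percolations with parameters $p$ and $\eps$. Let $\mathsf A$ be the adjacency matrix of $\GG$. The BK inequality gives, entrywise,
$$
\TT_{p'}\le\sum_{k\ge0}(\eps\TT_p\mathsf A)^k\TT_p .
$$
If $\eps\Delta\|\TT_p\|<1$, then $\TT_{p'}$ is bounded, and $p'\le p_u$ by Lemma \ref{known} iv).
\end{proof}

\begin{lemma}\label{moments}
Let $p\le p_u$, $\gamma>\beta(p_u)$ and $b\gamma^3<1$. Let $X(z)=\sum_{v\in K_z}\varphi(v)$ with $\varphi\ge0$. Suppose that $\E X(z)\le a\gamma^{|z-u|}$ for some $a>0$, some vertex $u$ and all $z$. Then
$$
\E X(z)^\ell\le\ell!\,(Ca)^\ell\gamma^{|z-u|},\qquad\ell\ge1,
$$
where $C$ depends only on $\GG$ and $\gamma$.
\end{lemma}

\begin{proof}
Put $c_\ell=\sup_z\gamma^{-|z-u|}\E X(z)^\ell/\ell!$. By \eqref{tg}, Proposition \ref{first} and \eqref{T1}, there is $C_1\ge1$ such that $c_\ell\le C_1\sum_{i=1}^{\ell-1}c_ic_{\ell-i}$ for $\ell\ge2$. Comparison with the Catalan numbers gives $c_\ell\le(4C_1a)^\ell$.
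\end{proof}

\begin{proof}[Proof of Corollary \ref{corfirst}]
Suppose that $\beta(p_u)<b^{-1/2}$. Then Proposition \ref{first} and the first part of Lemma \ref{norm} give $\|\TT_{p_u}\|<\infty$, which contradicts the second part. Next, Lemma \ref{moments} with $\varphi$ the indicator of $[x_0]$ gives $\E N_0^\ell\le\ell!\,C^\ell$. So $N_0$ has an exponential tail.
\end{proof}

\section{Behaviour near the threshold}\label{sec3}

From now on we fix
$$
\gamma=b^{-9/20},\qquad\theta=b^{-1/5},
$$
and a point $p_0\in(p_c,p_u)$ with $\beta(p_0)\ge b^{-11/20}$. Such a point exists by Corollary \ref{corfirst} and left-continuity. We assume $p_0\le p\le p_u$, and all constants are uniform in this range. By Proposition \ref{first} and monotonicity in $p$,
\begin{equation}\label{weak}
G(n)\le C\gamma^n .
\end{equation}
We measure the distance from the critical dimension by
$$
\eta=\eta(p)=-\log\big(\sqrt b\,\beta(p)\big)=\big(\tfrac12-\delta(p)\big)\log b .
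$$
The function $\eta$ is bounded, decreasing, and positive for $p<p_u$. Moreover $\eta\asymp1-\sqrt b\,\beta\asymp1-b\beta^2$.

\subsection{The renewal equation}\label{sub1}

Write $\tau_n(h)=\tau(o,(x_n,h))$. By symmetry,
$$
\tau\big((y,h),(y',h')\big)=\tau_{|y-y'|}(h^{-1}h').
$$
In what follows $*$ is convolution on the group $H$, and $\|\cdot\|_q$ is the norm of $\ell^q(H)$. Thus $G(n)=\|\tau_n\|_1$.

For $n\ge1$ let $\mathcal C_n$ be the cluster of $o$ in $D_{0,n}$, and put
$$
g_n(h)=\P\big[\mathcal C_n\cap[x_0]=\{o\},\ \mathcal C_n\cap[x_n]=\{(x_n,h)\}\big].
$$
Let $f_n(h)$ be the probability that this event occurs and that $|\mathcal C_n\cap[x_i]|\ge2$ for all $0<i<n$. Let $g_0$ be the indicator of $\{e\}$.

\begin{lemma}\label{renewal}
For $n\ge1$ and $l\ge0$,
$$
g_n=\sum_{i=1}^nf_i*g_{n-i},\qquad g_{n+l}\ge g_n*g_l,\qquad\|g_n\|_1\le\beta^n .
$$
The functions $f_n$ and $g_n$ are invariant under $h\mapsto h^{-1}$, and $f_2(s)\ge c>0$ for every neighbour $s$ of $e$ in $H$.
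\end{lemma}

\begin{proof}
Let $0<i<n$ and $z\in[x_i]$. The graphs $D_{0,i}$ and $D_{i,n}$ partition the edges of $D_{0,n}$ and share only the vertices of $[x_i]$. Let $\mathcal C'$ be the cluster of $z$ in $D_{i,n}$. Then $\mathcal C_n\cap[x_i]=\{z\}$ if and only if both $\mathcal C_i$ and $\mathcal C'$ meet $[x_i]$ exactly in $z$. In that case $\mathcal C_n=\mathcal C_i\cup\mathcal C'$. The two clusters are independent, so the first two formulas follow. For the first one we split at the least such $i$. The events defining $g_n(h)$ are disjoint for different $h$, so $\|g_n\|_1\le V_n\le\beta^n$.

The event defining $g_n(h)$, or $f_n(h)$, is the intersection of two independent events. One says that the cluster of $o$ in $S_{0,0}$ meets $[x_0]$ only in $o$. The other is the original event for the graph $D_{0,n}$ with the edges of $S_{0,0}$ removed. This graph has a reflection exchanging $[x_0]$ and $[x_n]$. Composing it with the translation by $h^{-1}$ gives the symmetry.

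For the last claim, open the path $o$, $(x_1,e)$, $(x_1,s)$, $(x_2,s)$ and close all other edges incident to it.
\end{proof}

The next proposition shows that nothing is lost by keeping only the connections counted by $g_n$.

\begin{prop}\label{compare}
For $q\in\{1,2\}$ and $n\ge0$,
$$
\beta^{-n}\|\tau_n\|_q\le C\sup_{l\ge0}\theta^{|l-n|}\beta^{-l}\|g_{l+2}\|_q .
$$
\end{prop}

\begin{proof}
{\bf Step 1.} Let $\mathcal C$ be the cluster of $o$ in $S_{0,l}$, and let $\sigma_l(h)=\P[(x_l,h)\in\mathcal C]$. Cut a self-avoiding path from $o$ to $(x_l,h)$ at its first visit to $[x_l]$, and at its last visit to $[x_0]$ up to that moment. The BK inequality gives $\tau_l\le\tau_0*\sigma_l*\tau_0$. By \eqref{weak},
\begin{equation}\label{slab}
\|\tau_l\|_q\le C\|\sigma_l\|_q .
\end{equation}

\medskip

{\bf Step 2.} Fix $M\ge1$. Suppose that $(x_l,h)\in\mathcal C$ and $|\mathcal C\cap[x_0]|+|\mathcal C\cap[x_l]|\le M$. We prescribe the states of some edges outside $S_{0,l}$. Open the edges from $(x_{-1},e)$ to $o$ and from $(x_l,h)$ to $(x_{l+1},h)$. Close all other edges from $\mathcal C$ to $[x_{-1}]\cup[x_{l+1}]$, and all other edges at $(x_{-1},e)$. This has conditional probability at least $p^2(1-p)^{M+\Delta}$. The cluster of $(x_{-1},e)$ in $D_{-1,l+1}$ is then $\mathcal C$ with two pendant vertices, so a translate of the event defining $g_{l+2}(h)$ occurs. By Markov's inequality for the remaining configurations,
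\begin{equation}\label{split}
\sigma_l(h)\le C_Mg_{l+2}(h)+\frac1M\rho_l(h),\qquad\rho_l(h)=\E\big[(N_0+N_l)\ind{o\lr(x_l,h)}\big].
\end{equation}
By \eqref{tg},
$$
\rho_l\le\sum_{y\in T}\big(G(|y|)+G(|y-x_l|)\big)\;\tau_{|y|}*\tau_{|y-x_l|}.
$$
Young's inequality, the reflection exchanging $x_0$ and $x_l$, and \eqref{weak} give
\begin{equation}\label{rho}
\|\rho_l\|_q\le C\sum_{y\in T}\gamma^{2|y|}\|\tau_{|y-x_l|}\|_q .
\end{equation}

\medskip

{\bf Step 3.} Fix $n$ and put
$$
A=\sup_{l\ge0}\theta^{|l-n|}\beta^{-l}\|\tau_l\|_q .
$$
This is finite by \eqref{weak}, because $\theta\gamma/\beta\le b^{-1/10}$. The number $|y-x_l|$ differs from $l$ by at most $|y|$, so
$$
\|\tau_{|y-x_l|}\|_q\le A\,\theta^{-|l-n|-|y|}\beta^{|y-x_l|}.
$$
Insert this into \eqref{rho} and apply \eqref{T3}. Since $\gamma^2/(\theta\beta)\le b^{-3/20}$,
$$
\theta^{|l-n|}\beta^{-l}\|\rho_l\|_q\le CA\sum_{s\ge0}(s+1)\Big(\frac{\gamma^2}{\theta\beta}\Big)^s\le C'A .
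$$
Now \eqref{slab} and \eqref{split} give
$$
A\le C\,C_M\sup_{l\ge0}\theta^{|l-n|}\beta^{-l}\|g_{l+2}\|_q+\frac{C''}MA,
$$
where $C''$ does not depend on $M$. We take $M\ge2C''$ and absorb the last term.
\end{proof}

\subsection{Exact order of the connection probabilities}\label{sub2}

\begin{proof}[Proof of Theorem \ref{main} a) and b)]
Proposition \ref{compare} with $q=1$ and Lemma \ref{renewal} give $G(n)\le C\beta^n$. Every path from $o$ to $[x_{n+l}]$ visits $[x_n]$, so the BK inequality gives $G(n+l)\le G(n)G(l)$. Since $G(n)\ge V_n$, it follows that $G(n)\ge\lim_kG(k)^{n/k}\ge\beta^n$. Thus
\begin{equation}\label{sharp}
\beta^n\le G(n)\le C\beta^n .
\end{equation}
By \eqref{tg}, \eqref{weak}, \eqref{sharp} and \eqref{T4},
$$
\E N_n^2\le\sum_{y\in T}G(|y|)\,G(|y-x_n|)^2\le C\beta^n .
$$
Hence $G(n)\ge\P[N_n>0]\ge G(n)^2/\E N_n^2\ge c\beta^n$. Together with Corollary \ref{corfirst} this proves a).

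For $p<p_u$, Lemma \ref{norm} and \eqref{sharp} give
\begin{equation}\label{sandwich}
\frac c{p_u-p}\le\|\TT_p\|\le C\sum_{n\ge0}(n+1)e^{-\eta n}\le\frac{C'}{\eta^2},
\end{equation}
and b) follows.
\end{proof}

\subsection{Estimates of the bubble diagram}\label{sub3}

The series $\sum_nb^{n/2}\|\tau_n\|_1$ diverges at $p_u$. The bubble diagram can still be finite, because the functions $\tau_n$ spread out over $H$. The renewal equation makes this precise. For $t>0$ put
$$
\Phi(t)=\begin{cases}
1&\text{if $H$ is transient},\\
\log(2+1/t)&\text{if $H$ is virtually $\Z^2$},\\
t^{-1/2}&\text{if $H$ is virtually $\Z$}.
\end{cases}
$$

\begin{prop}\label{bubble}
For $p_0\le p<p_u$ we have $B(p)\le C\Phi(\eta(p))$. If $H$ is transient, then $B(p_u)<\infty$.
\end{prop}

\begin{proof}
Summing over spheres of $T$ gives
\begin{equation}\label{Bsum}
\sum_{n\ge0}b^n\|\tau_n\|_2^2\le B\le2\sum_{n\ge0}b^n\|\tau_n\|_2^2 .
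\end{equation}
Since $b^{-1/20}\le\sqrt b\,\beta\le1$, Proposition \ref{compare} with $q=2$ gives
$$
b^{n/2}\|\tau_n\|_2\le C\sum_{l\ge0}b^{-3|l-n|/20}\,b^{l/2}\|g_{l+2}\|_2 .
$$
By Lemma \ref{renewal}, $\|g_l\|_2^2=(g_l*g_l)(e)\le g_{2l}(e)$. Young's inequality on $\Z$ now yields
\begin{equation}\label{Bg}
B\le C\sum_{l\ge0}b^l\|g_l\|_2^2\le C\sum_{n\ge0}b^{n/2}g_n(e).
\end{equation}

Let $F=\sum_{n\ge1}b^{n/2}f_n$. The renewal equation gives
$$
\sum_{n\ge0}b^{n/2}g_n=\sum_{k\ge0}F^{*k}.
$$
Summing over $H$ and using $\|g_n\|_1\le\beta^n$, we get $\|F\|_1\le\sqrt b\,\beta<1$. So the right side of \eqref{Bg} is the potential of a killed symmetric random walk on $H$ with step distribution $F$.

Denote by $F$ also the self-adjoint operator on $\ell^2(H)$ with kernel $F(h^{-1}h')$. Let $P$ be the transition operator of simple random walk on $H$. We have $F(s)\ge bf_2(s)\ge c$ for the neighbours $s$ of $e$. Hence, for $\psi\in\ell^2(H)$,
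\begin{align*}
\langle\psi,(1-F)\psi\rangle&=(1-\|F\|_1)\|\psi\|_2^2+\frac12\sum_{h,h'}F(h^{-1}h')|\psi(h)-\psi(h')|^2\\
&\ge c\,\langle\psi,(\eta+1-P)\psi\rangle .
\end{align*}
Taking inverses reverses inequalities between positive operators. Therefore
$$
\sum_{k\ge0}F^{*k}(e)\le C\sum_{k\ge0}(1+\eta)^{-k}P^k(e,e).
$$
If $H$ is transient, the last sum is bounded. If $H$ is virtually $\Z^d$, then $P^k(e,e)\le C(k+1)^{-d/2}$, see \cite{W}. In each case the sum is at most $C\Phi(\eta)$.

Finally, $\tau(o,z)$ is left-continuous in $p$, being an increasing limit of increasing polynomials. So $B(p_u)=\lim_{p\uparrow p_u}B(p)$.
\end{proof}

The bubble diagram is the mean of
$$
W(u)=\sum_{v\in K_u}\tau(u,v).
$$
We need to know that $W(u)$ remains of order $B$ when $u$ is connected to a distant point.

\begin{lemma}\label{Wmom}
For $p_0\le p<p_u$, $\ell\ge1$ and $y\in T$,
$$
\sum_{z\in[y]}\E\big[\ind{z\in K}W(z)^\ell\big]\le C_\ell B^\ell\beta^{|y|}.
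$$
\end{lemma}

\begin{proof}
Let $u=(y,e)$ and put
$$
X(z)=\sum_{v\in K_z}\tau(u,v),\qquad Y(z)=|K_z\cap[x_0]|.
$$
By invariance under the action of $H$, the sum in the lemma equals $\E[Y(u)X(u)^\ell]$.

Let $r=|z-u|$. We use the coordinates $(i,j)$ from the proof of Lemma \ref{sums}, and apply the Cauchy--Schwarz inequality first in $H$ and then in $j$. By \eqref{Bsum},
\begin{align*}
\E X(z)=\sum_v\tau(z,v)\tau(v,u)&\le2\sum_{i=0}^r\sum_{j\ge0}b^j\|\tau_{i+j}\|_2\|\tau_{r-i+j}\|_2\\
&\le2(r+1)b^{-r/2}B\le CB\gamma^r .
\end{align*}
Lemma \ref{moments} gives $\E X(z)^i\le C_iB^i\gamma^{|z-u|}$ for all $i\ge1$.

We now show by induction on $\ell\ge0$ that $\E[Y(z)X(z)^\ell]\le C_\ell B^\ell\beta^{|z|}$ for all $z$. The case $\ell=0$ is \eqref{sharp}. For $\ell\ge1$, inequality \eqref{tg} and the induction hypothesis give
\begin{align*}
\E[Y(z)X(z)^\ell]&\le\sum_{i=0}^{\ell-1}\binom\ell i\sum_w\tau(z,w)\,\E[Y(w)X(w)^i]\;\E X(w)^{\ell-i}\\
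&\le C_\ell B^\ell\sum_{y'\in T}\beta^{|z-y'|+|y'|}\gamma^{|y'-u|}.
\end{align*}
By \eqref{T4}, the last sum is at most $C\beta^{|z|}$.
\end{proof}

\subsection{The lower bound and the critical exponent}\label{sub4}

It remains to show that $\beta$ grows quickly near $p_u$. Let
$$
\Pi_n=\sum_{w\in[x_n]}\E\big[\text{number of closed edges pivotal for }\{o\lr w\}\big].
$$

\begin{prop}\label{pivotal}
For every $\eps>0$ there is $c_\eps>0$ such that, for $p_0\le p<p_u$ and $n\ge CB(p)$,
$$
\Pi_n\ge c_\eps\,\frac{(n+1)\beta^n}{\eta\,B^{1+\eps}} .
$$
\end{prop}

\begin{proof}
For a set $A$ of vertices, let $\tau^A$ be the two-point function of $\GG$ with $A$ removed. It is set to zero if one of its arguments lies in $A$. Let $v\in A$ and $w\notin A$. Cutting a path from $w$ to $v$ at its first entrance into $A$ and using the BK inequality, we get
$$
\tau(w,v)\le\sum_{z\in A}\sum_{z'\sim z}\tau^A(w,z')\,\tau(z,v).
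$$
Take $A=K$ and sum over $v\in K$. For every $w$ this gives
\begin{equation}\label{entrance}
\sum_{v\in K}\tau(w,v)\le\ind{w\in K}W(w)+\sum_{z\in K}\sum_{z'\sim z}\tau^K(w,z')W(z).
\end{equation}
For $\ell\ge0$ define
$$
I_\ell=\sum_{w\in[x_n]}\E\Big[\sum_{z\in K}\sum_{z'\sim z}\tau^K(w,z')W(z)^\ell\Big],\qquad\Sigma_n=\sum_{y\in T}\beta^{|y|+|y-x_n|}.
$$
By \eqref{T2}, $\Sigma_n\asymp(n+1)\beta^n/\eta$. We estimate $I_0$, $I_1$ and $I_\ell$ in turn.

Given $K$, the edges with no endpoint in $K$ form an ordinary percolation. The closed pivotal edges for $\{o\lr w\}$ are the edges $zz'$ such that $z\in K$, $z'\notin K$, and $z'$ is connected to $w$ outside $K$. Hence $I_0=\Pi_n$.

Next, sum \eqref{entrance} over $w\in[x_n]$ and take expectations. The left side becomes $\sum_{y\in T}G(|y|)G(|y-x_n|)$, which is at least $\Sigma_n$ by \eqref{sharp}. The first term on the right contributes at most $CB\beta^n$, by Lemma \ref{Wmom}. Since $\Sigma_n\ge c(n+1)\beta^n$, we obtain $I_1\ge\Sigma_n/2$ as soon as $n\ge C'B$.

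Finally, $\tau^K\le\tau$, and \eqref{sharp} gives
$$
\sum_{z'\sim z}\sum_{w\in[x_n]}\tau(w,z')\le C\beta^{|z-x_n|}.
$$
So Lemma \ref{Wmom} yields $I_\ell\le C_\ell B^\ell\Sigma_n$.

By H\"older's inequality, $I_1\le I_0^{1-1/\ell}I_\ell^{1/\ell}$ for $\ell\ge2$. Therefore
$$
\Pi_n\ge c_\ell\,\Sigma_n\,B^{-\ell/(\ell-1)} .
$$
Since $B\ge1$, it suffices to choose $\ell\ge1+1/\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} c) and d)]
Fix $\eps\in(0,1)$ and $p_0\le p<p'<p_u$. We indicate the percolation parameter by a subscript. The function $s\mapsto G_s(n)$ is increasing. By Russo's formula, in the form of an inequality valid for all increasing events, its lower right derivative is at least the value of $\Pi_n$ at $s$. For $n\ge CB(p')$, Proposition \ref{pivotal} and \eqref{sharp} thus give
$$
\log G_{p'}(n)-\log G_p(n)\ge c_\eps(n+1)\int_p^{p'}\frac{ds}{\eta(s)B(s)^{1+\eps}} .
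$$
Divide by $n$ and let $n\to\infty$. By \eqref{sharp} and Proposition \ref{bubble},
$$
\eta(p)\ge\eta(p)-\eta(p')\ge c_\eps\int_p^{p'}\frac{ds}{\eta(s)\Phi(\eta(s))^{1+\eps}} .
$$
On $(0,\eta(p_0)]$ the function $t\mapsto t\Phi(t)^{1+\eps}$ is increasing up to a constant factor, and $\eta(s)\le\eta(p)$. Letting $p'\uparrow p_u$, we conclude that
\begin{equation}\label{final}
\eta(p)^2\,\Phi(\eta(p))^{1+\eps}\ge c_\eps\,(p_u-p).
\end{equation}

If $H$ is transient, then \eqref{final} says that $\eta^2\ge c(p_u-p)$. Together with \eqref{sandwich} this proves \eqref{exponents}. The finiteness of $B(p_u)$ is part of Proposition \ref{bubble}, so c) follows.

If $H$ is virtually $\Z^2$, then \eqref{final} first gives $\eta\ge c(p_u-p)$, and hence $\Phi(\eta)\le C|\log(p_u-p)|$. Inserting this back into \eqref{final} gives
$$
\eta\ge c_\eps\sqrt{p_u-p}\;|\log(p_u-p)|^{-(1+\eps)/2}.
$$
If $H$ is virtually $\Z$, then \eqref{final} gives $\eta\ge c_\eps(p_u-p)^{2/(3-\eps)}$. As $\eps$ is arbitrary, d) follows.
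\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} M. Aizenman and C. M. Newman, Tree graph inequalities and critical behavior in percolation models, \emph{J. Statist. Phys.} 36 (1984), 107--143.

\bibitem{BuK} D. Buraczewski and K. Kolesko, Linear stochastic equations in the critical case, arXiv preprint, 2012.

\bibitem{CCC} M. Campanino, J. T. Chayes and L. Chayes, Gaussian fluctuations of connectivities in the subcritical regime of percolation, \emph{Probab. Theory Related Fields} 88 (1991), 269--341.

\bibitem{G} G. Grimmett, \emph{Percolation}, 2nd ed., Springer, 1999.

\bibitem{GN} G. Grimmett and C. M. Newman, Percolation in $\infty+1$ dimensions, in \emph{Disorder in Physical Systems}, Oxford Univ. Press, 1990, 167--190.

\bibitem{HL} I. Hueter and S. P. Lalley, Anisotropic branching random walks on homogeneous trees, \emph{Probab. Theory Related Fields} 116 (2000), 57--88.

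\bibitem{H1} T. Hutchcroft, Percolation on hyperbolic graphs, \emph{Geom. Funct. Anal.} 29 (2019), 766--810.

\bibitem{H2} T. Hutchcroft, Nonuniqueness and mean-field criticality for percolation on nonunimodular transitive graphs, \emph{J. Amer. Math. Soc.} 33 (2020), 1101--1165.

\bibitem{H3} T. Hutchcroft, On the derivation of mean-field percolation critical exponents from the triangle condition, \emph{J. Stat. Phys.} 189 (2022).

\bibitem{HP1} T. Hutchcroft and M. Pan, Dimension jump at the uniqueness threshold for percolation in $\infty+d$ dimensions, arXiv:2412.15895.

\bibitem{HP2} T. Hutchcroft and M. Pan, Percolation at the uniqueness threshold via subgroup relativization, arXiv:2409.12283.

\bibitem{La} S. P. Lalley, The weak/strong survival transition on trees and nonamenable graphs, in \emph{Proceedings of the International Congress of Mathematicians}, Madrid, 2006, Vol. III.

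\bibitem{LS} S. P. Lalley and T. Sellke, Hyperbolic branching Brownian motion, \emph{Probab. Theory Related Fields} 108 (1997), 171--192.

\bibitem{Li} T. M. Liggett, Branching random walks and contact processes on homogeneous trees, \emph{Probab. Theory Related Fields} 106 (1996), 495--519.

\bibitem{P} Y. Peres, Percolation on nonamenable products at the uniqueness threshold, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 36 (2000), 395--406.

\bibitem{S} R. H. Schonmann, Percolation in $\infty+1$ dimensions at the uniqueness threshold, in \emph{Perplexing Problems in Probability}, Birkh\"auser, 1999, 53--67.

\bibitem{W} W. Woess, \emph{Random Walks on Infinite Graphs and Groups}, Cambridge Univ. Press, 2000.

\bibitem{Y} K. Yamamoto, Percolation on the product graph of a regular tree and a line does not satisfy the triangle condition at the uniqueness threshold, arXiv preprint, 2018.

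\end{thebibliography}

\end{document}
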